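\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\slt}{\mathfrak{sl}_2}
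\newcommand{\tslt}{\widetilde{\mathfrak{sl}_2}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cX}{\mathsf{X}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\mc}{\mathcal}
\newcommand{\Ob}{\overline{\mathcal{O}}}

\begin{document}

\title{$SL_2$-orbit closures in Hilbert schemes and degenerations of Calogero-Moser orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to equivariant isomorphism, the closure of the $GL_2$-orbit of every monomial ideal in the Hilbert scheme of points in the plane. In particular we decide which closures are normal, answering a question of Bellamy and Ginzburg. We also classify the equivariant embeddings of Grothendieck's simultaneous resolution of $\slt$ into the family joining the Hilbert scheme to the Calogero-Moser space. The conjecture of Bellamy and Ginzburg on these embeddings holds for the partitions $(m+2k,m-1,\dots,1)$ and for no others.
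\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A partition $\la$ of $n$ has a diagram $D_\la=\{(i,j)\in\Z_{\ge0}^2 \mid i<\la_{j+1}\}$, and the monomials $x^iy^j$ with $(i,j)\notin D_\la$ span an ideal $y_\la\in\Hilb^n\C^2$. The orbit $\mc O_\la=GL_2\cdot y_\la=SL_2\cdot y_\la$ was studied by Bellamy and Ginzburg \cite{BG}. They call $\la$ \emph{steep} if its parts are distinct. The orbit is a point if $\la$ is a staircase $(m,m-1,\dots,1)$, and it is $\Ps^1$ in the remaining cases where $\la$ or its transpose $\la^t$ is steep. Otherwise it is a surface. They show that the closure $\Ob_\la$ then has normalization $\Ps^1\times\Ps^1$ or $\Ps^2$, and they identify its boundary orbit. This leaves the variety $\Ob_\la$ itself undetermined, and they ask when it is normal \cite[Question 4.3]{BG}.

We determine this variety for every $\la$. Let $d_k$ be the number of boxes of $D_\la$ with $i+j=k$, and put
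\begin{equation}\label{eq:invariants}
N_k=d_k(k+1-d_k),\qquad C_l(k)=\sum_{(i,j)\in D_\la,\ i+j=k}(i-j)^l .
\end{equation}
Then \emph{$\Ob_\la$ fails to be normal exactly when $\la\ne\la^t$ and there is a number $-1<\kappa<1$ with $C_1(k)=\kappa N_k$ for all $k$.} In that case $\Ob_\la$ is, along its boundary, the product of a line and a cusp $z_1^2=z_2^{2g+1}$. Here $g=1$ if $\kappa\neq0$. If $\kappa=0$, then $2g+1$ is the least odd $l$ for which some $C_l(k)$ is non-zero. The pair $(g,|\kappa|)$ is a complete invariant of the $SL_2$-variety, and every $g\ge1$ occurs. All other closures are smooth. See Theorem \ref{thm:closure} and Proposition \ref{prop:occur}.

The Hilbert scheme is the zero fiber of an $SL_2$-equivariant family $p:\X\to\A^1$ whose other fibers are Calogero-Moser spaces. According to \cite[Conjecture 4.7]{BG}, Grothendieck's simultaneous resolution $\tslt$ should embed equivariantly in $\X$ through $y_\la$ whenever $\la$ is steep and not a staircase. We prove in Theorem \ref{thm:groth} that \emph{such an embedding exists if and only if}
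\[
\la=(m+2k,m-1,m-2,\dots,1),\qquad m\ge0,\ k\ge1 .
\]
For $m=0$ this is read as $(2k)$. Thus the conjecture first fails at $\la=(3,1)$. The complement of the zero section of $\tslt$ always embeds. The obstruction to extending this embedding is read off from the roots of a Wronskian of Hermite polynomials. These Wronskians enter through Wilson's description \cite{Wi} of the torus fixed points of the Calogero-Moser space, in the form given by Felder and Veselov \cite{FV}.

Section 2 treats orbit closures in products of Grassmannians of binary forms. Section 3 contains what we need about Calogero-Moser spaces and Hermite Wronskians. Both are applied to the Hilbert scheme in section 4. We do not consider the results of \cite{BG} on the Procesi bundle.

\section{$SL_2$-actions on Grassmannians}

Let $T\subset B\subset SL_2$ be the subgroups of diagonal and upper triangular matrices. In this section $\Ps^1$ is the space of linear forms in $x,y$, up to scalar. We use the chart
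\[
\A^2\subset\Ps^1\times\Ps^1,\qquad (a,b)\mapsto (y-ax,\ y-bx),
\]
whose $SL_2$-translates cover $\Ps^1\times\Ps^1$. Put $\sigma=(a-b)/2$. Setting $t=x/y$ identifies the space $\C[x,y]_k$ of forms of degree $k$ with $\C[t]_{\le k}$.

The \emph{big cell} of $\Gr(r,\C[t]_{\le k})$ consists of the subspaces that map isomorphically to $\C[t]/(t^r)$. Such a subspace is the kernel of a unique operator $\partial_t^r+c_1\partial_t^{r-1}+\dots+c_r$ with $c_i\in\C[[t]]$. The following way of generating functions on a Schubert cell is well known, cf.\ \cite{MTV}.

\begin{lem}\label{lem:cell}
The Taylor coefficients of $c_1,\dots,c_r$ generate the coordinate ring of the big cell.
\end{lem}

\begin{proof}
A subspace in the cell has a unique basis $f_s=t^s+\sum_{l\ge r}z_{sl}t^l$, $0\le s<r$, and the $z_{sl}$ are coordinates. The operator is $f\mapsto\Wr(f_0,\dots,f_{r-1},f)/\Wr(f_0,\dots,f_{r-1})$. The denominator takes a fixed non-zero value at $t=0$, so the Taylor coefficients are polynomials in the $z_{sl}$. Conversely, solving the differential equation term by term expresses the $z_{sl}$ as polynomials in the Taylor coefficients.
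\end{proof}

Fix a finite set $D\subset\Z^2_{\ge0}$, with transpose $D^t$. Let $k$ run from $0$ to the largest value of $i+j$ on $D$, and define $d_k,N_k,C_l(k)$ as in \eqref{eq:invariants}. Let $S_k$ be the set of $(i,j)\in\Z_{\ge0}^2\smallsetminus D$ with $i+j=k$, and let $r_k=|S_k|$. Since the whole antidiagonal is symmetric,
\begin{equation}\label{eq:odd}
\sum_{(i,j)\in S_k}(i-j)^l=-C_l(k)\qquad\text{for odd } l.
\end{equation}
Therefore
\[
\alpha_k:=\sum_{(i,j)\in S_k}i-\binom{r_k}2=\frac{N_k-C_1(k)}2,\qquad
\beta_k:=\sum_{(i,j)\in S_k}j-\binom{r_k}2=\frac{N_k+C_1(k)}2 .
\]
These integers are non-negative. Put $\alpha=\sum_k\alpha_k$ and $\beta=\sum_k\beta_k$.

For independent linear forms $\xi,\eta$, define
\[
\nu(\xi,\eta)=\bigl(\operatorname{Span}\{\xi^i\eta^j\mid (i,j)\in S_k\}\bigr)_k\ \in\ \prod_k\Gr(r_k,\C[x,y]_k).
\]
These points form an $SL_2$-orbit $\mc O$. Let $\Omega$ be the product of the big cells. We also introduce the operators
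\[
\mathsf h_k=\Pi\,\partial_t-\tfrac k2\,\Pi',\qquad
\mc D_k=\Pi^{-r_k}\prod_{(i,j)\in S_k}\bigl(\mathsf h_k+(i-j)\sigma\bigr),\qquad\text{where }\ \Pi=(1-at)(1-bt).
\]
The operator $\mc D_k$ is monic of order $r_k$, with coefficients in $\C[a,b][[t]]$. Let $R\subset\C[a,b]$ be the subalgebra generated by the Taylor coefficients of the coefficients of all the $\mc D_k$.

\begin{lem}\label{lem:chart}
Assume that $\alpha,\beta>0$. Then $\nu$ extends to a finite equivariant surjection $\Ps^1\times\Ps^1\to\Ob$. The preimage of the affine open set $\Ob\cap\Omega$ is $\A^2$, and $\nu^*$ identifies its coordinate ring with $R$.
\end{lem}

\begin{proof}
For $i+j=k$, differentiation shows that $(1-at)^i(1-bt)^j$ is an eigenfunction of $\mathsf h_k$ with eigenvalue $(j-i)\sigma$. So for $a\ne b$ the kernel of $\mc D_k$ is the $k$th component of $\nu(a,b)$. The solutions $t^s+O(t^{r_k})$, $0\le s<r_k$, of $\mc D_kf=0$ lie in $\C[a,b][[t]]$. They are polynomials of degree at most $k$ in $t$ when $a\neq b$, and hence for all $a,b$. Thus $\nu$ extends to a morphism $\A^2\to\Omega$. By equivariance it extends to $\Ps^1\times\Ps^1$, and its image is $\Ob$.

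Choose $k$ with $\alpha_k>0$. Then some $(i,j)\in S_k$ has $i\ge r_k$, so the $k$th component of $\nu(x,\eta)$ contains a non-zero multiple of $t^{r_k}$ whenever $\eta\neq x$. As $\Omega$ is open, $\nu^{-1}(\Omega)$ misses the whole line $\xi=x$. Since $\beta>0$, it also misses the line $\eta=x$. Hence $\nu^{-1}(\Omega)=\A^2$. The map $\A^2\to\Omega$ is then proper and affine, so it is finite, and so is $\nu$. The last claim follows from Lemma \ref{lem:cell}.
\end{proof}

For $g\ge1$ and $\kappa\in\Q$, set
\[
R(g,\kappa)=\C\bigl[(1-\kappa)a+(1+\kappa)b,\ (a-b)^2,\ (a-b)^{2g+1}\bigr].
\]

\begin{thm}\label{thm:ring}
Assume that $\alpha,\beta>0$. Exactly one of the following holds.
\begin{enumerate}
\item The vectors $(N_k,C_1(k))$ span $\Q^2$. Then $R=\C[a,b]$.
\item There is $\kappa\ne0$ with $C_1(k)=\kappa N_k$ for all $k$. Then $R=R(1,\kappa)$.
\item All $C_1(k)$ vanish and $D\ne D^t$. Then there is a least odd number $2g+1$ such that $C_{2g+1}(k)\neq0$ for some $k$, and $R=R(g,0)$.
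\item $D=D^t$. Then $R=\C[a+b,ab]$.
\end{enumerate}
\end{thm}

\begin{proof}
The four cases are exhaustive and mutually exclusive, because $|C_1(k)|\le N_k$ and some $N_k$ is positive. The coefficient of $\partial_t^{r_k-1}$ in $\mc D_k$ is
\begin{equation}\label{eq:sub}
-\frac{\frac12N_k\Pi'+C_1(k)\sigma}{\Pi}=\frac{\alpha_ka}{1-at}+\frac{\beta_kb}{1-bt}.
\end{equation}
So $R$ contains $\alpha_ka^l+\beta_kb^l$ for all $k$ and all $l\ge1$. Give $a,b$ degree $1$ and $t$ degree $-1$. Then $\mc D_k$ is homogeneous of degree $r_k$, and the coefficient of $t^l\partial_t^{r_k-i}$ has degree $i+l$. Hence $R$ is graded, and its degree one part is spanned by the forms $\alpha_ka+\beta_kb$. This proves (1). In the other cases the degree one part is spanned by $u=(\alpha a+\beta b)/(\alpha+\beta)$, so $\sigma\notin R$.

The substitutions $y\mapsto y+sx$ preserve $\A^2$, and so preserve $\nu(\A^2)=\Ob\cap\Omega$. Therefore $R$ is stable under $\partial_a+\partial_b$, which is $\partial_u$ in the coordinates $u,\sigma$. Since $u\in R$, Taylor's formula $f|_{u=0}=\sum_l(-u)^l\partial_u^lf/l!$ shows that $R$ is stable under setting $u=0$, and that
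\[
R=\C[u]\otimes(R\cap\C[\sigma]).
\]
Setting $u=0$ in $\alpha a^l+\beta b^l$ gives $(\alpha\beta^l+\beta(-\alpha)^l)\,(2\sigma/(\alpha+\beta))^l$. Taking $l=2$, we get $\sigma^2\in R$. In case (2) we have $\alpha\ne\beta$, and $l=3$ gives $\sigma^3\in R$. This proves (2).

In cases (3) and (4) we have $\alpha=\beta$, so $R$ contains the ring $\Lambda=\C[u,\sigma^2]$ of symmetric polynomials. Hence $R$ is generated over $\Lambda$ by the antisymmetric parts of its generators. Let $e_l(k)$ be the elementary symmetric functions of the numbers $i-j$, $(i,j)\in S_k$. Both $\Pi$ and $\mathsf h_k$ are symmetric in $a,b$, so the antisymmetric part of $\mc D_k$ is
\begin{equation}\label{eq:anti}
\Pi^{-r_k}\sum_{l\text{ odd}}e_l(k)\,\sigma^l\,\mathsf h_k^{r_k-l}.
\end{equation}
The $e_l(k)$ with $l$ odd all vanish if and only if $S_k$ is symmetric. This proves (4). In case (3), let $l$ be the least odd number for which some $e_l(k)$ is non-zero. Every operator \eqref{eq:anti} is divisible by $\sigma^l$. For a $k$ with $e_l(k)\neq 0$, its leading coefficient is $e_l(k)\sigma^l\Pi^{-l}$. Thus $R=\Lambda[\sigma^l]$. Finally, \eqref{eq:odd} gives
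\[
\frac{\sum_s e_s(k)z^s}{\sum_s e_s(k)(-z)^s}=\exp\Bigl(-2\sum_{s\text{ odd}}C_s(k)\frac{z^s}s\Bigr).
\]
So $l$ is also the least odd number for which some $C_l(k)$ is non-zero.
\end{proof}

\begin{rem}
The ring $R(g,0)$ is the ring of $g$-quasi-invariants of $\mathfrak S_2$, introduced by Chalykh and Veselov \cite{CV}. Algebras generated by deformed power sums, such as those in \eqref{eq:sub}, are studied in \cite{BCES}.
\end{rem}

\section{Calogero-Moser spaces}

For $\bc\neq0$, the Calogero-Moser space $\cX_\bc$ is the affine variety of $GL_n$-orbits of quadruples $(X,Y,v,w)$ such that
\begin{equation}\label{eq:CM}
[X,Y]+\bc=vw .
\end{equation}
Here $X,Y$ are $n\times n$ matrices, $v$ is a vector and $w$ is a covector. The group $SL_2$ acts on the pair $(X,Y)$ by the same formulas as on a point of the plane.

\subsection{}
Let $H_j$ be the monic Hermite polynomials, $\sum_jH_j(z)t^j/j!=e^{zt-t^2/2}$. For a partition $\la$ with $\ell$ parts, let $W_\la$ be the monic scalar multiple of
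\[
\Wr(H_{\la_\ell},H_{\la_{\ell-1}+1},\dots,H_{\la_1+\ell-1}).
\]
It has degree $|\la|$ and is an even or odd function. We use the following result of Wilson \cite[Section 6]{Wi} and Felder and Veselov \cite[Propositions 6, 8 and Corollary 7]{FV}. The variable in \cite{FV} differs from ours by a factor $\sqrt2$.

\begin{thm}\label{thm:wilson}
The $T$-fixed points $x_\la=(X,Y,v,w)$ of $\cX_1$ are indexed by the partitions $\la$ of $n$ in such a way that the following hold.
\begin{enumerate}
\item There is a diagonalizable matrix $M$, with eigenvalues $i-j$ for $(i,j)\in D_\la$, such that $[M,X]=X$, $[M,Y]=-Y$, $Mv=0$ and $wM=0$.
\item The characteristic polynomial of $X-Y$ is $W_\la$.
\end{enumerate}
\end{thm}

The first claim of the next lemma is known from the theory of monodromy-free potentials \cite{DG,Ob}. We need the matrix statement that accompanies it.

\begin{lem}\label{lem:poles}
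Each root $\zeta$ of $W_\la$ has multiplicity $m_\zeta(m_\zeta+1)/2$ for some integer $m_\zeta\ge1$. At the point $x_\la$ one has $\prod_\zeta(X-Y-\zeta)^{m_\zeta}\,v=0$.
\end{lem}

\begin{proof}
Put $Z=X-Y$, $G=(z-Z)^{-1}$ and $\phi=Gv$. We have $[Y,Z]=1-vw$ and $[M,Z]=Z+2Y$. Since $\Tr(G[Y,Z])=0$, we get $w\phi=\Tr G=W_\la'/W_\la$. Moreover,
\[
[M,G]=zG^2-G+2GYG,\qquad GY=YG-G^2+GvwG .
\]
Apply the first identity to $v$ and substitute the second. Using $\phi'=-G^2v$ and $\phi''=2G^3v$, we obtain
\[
\phi''+(z+2Y)\phi'+\bigl(2(\log W_\la)''+M+1\bigr)\phi=0 .
\]
The function $\phi$ has a pole at each root $\zeta$, because $w\phi$ does. Let $m_\zeta$ be its order. The most singular terms of the equation give $m_\zeta(m_\zeta+1)=2\ord_\zeta W_\la$.

Let $g(z)=\prod_\zeta(z-\zeta)^{m_\zeta}$. Both $g\phi$ and $G\cdot(g(z)-g(Z))v$ are polynomial in $z$, hence so is $Gg(Z)v$. It vanishes at infinity, so $g(Z)v=0$.
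\end{proof}

\begin{defn}
Let $\la^\sharp$ be the partition of $n$ with parts $\la^\sharp_j=\sum_\zeta\max(m_\zeta-j+1,0)$. It is the row by row sum of the staircases $(m_\zeta,\dots,2,1)$.
\end{defn}

The rest of this section determines when $\la^\sharp=\la$.

\subsection{Laguerre polynomials}
For a positive odd integer $\gamma$, define monic polynomials $L_j^\gamma$ by
\[
\sum_jL^\gamma_j(y)\frac{t^j}{j!}=(1+2t)^{-\gamma/2}\exp\frac{yt}{1+2t}.
\]
Up to scalars they are the Laguerre polynomials $L_j^{(\gamma/2-1)}(y/2)$. Recall from \cite{Sz} that their roots are simple and positive, and that
\begin{equation}\label{eq:HL}
H_{2j}(z)=L^1_j(z^2),\qquad H_{2j+1}(z)=zL_j^3(z^2),\qquad (L_j^\gamma)'=jL_{j-1}^{\gamma+2}.
\end{equation}

\begin{prop}\label{prop:nodiv}
Let $1\le a<b$. Then $L_a^\gamma$ does not divide $L_b^\gamma$. If $a$ is even, then $H_a$ does not divide $H_b$.
\end{prop}

This is a weak special case of Veselov's conjecture \cite[Conjecture 1]{FHV} that the non-zero roots of $W_\la$ are simple, which we do not assume. For Hermite polynomials it follows from Schur's irreducibility theorems \cite{Sch}. We need all $\gamma$, so we give a direct $2$-adic proof. The notation introduced for it is used in this subsection only.

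Let $P_j$ be either $L_j^\gamma(y)$ or, if $a$ is even, $2^{j/2}H_j(y/\sqrt2)$. These polynomials have rational coefficients. The series $G(t)=\sum_j P_jt^j/j!$ satisfies
\[
G(s)G(t)=(1-4st)^{-\gamma/2}\,G\Bigl(\frac{s+t+4st}{1-4st}\Bigr),\qquad\text{resp.}\qquad G(s)G(t)=e^{2st}G(s+t).
\]
Comparing coefficients of $s^at^h$ gives
\begin{equation}\label{eq:lin}
P_aP_h=\sum_{k+r\le\min(a,h)}\epsilon_{k,r}\,\frac{2^{k+2r}\,a!\,h!}{a'!\,h'!\,k!\,r!}\,P_j ,
\end{equation}
where $a'=a-k-r$, $h'=h-k-r$ and $j=a'+h'+r=a+h-2k-r$. In the Laguerre case $\epsilon_{k,r}=\prod_{l=0}^{k-1}(\gamma+2j+2l)$, which is odd. In the Hermite case only $r=0$ occurs, and $\epsilon_{k,0}=1$.

Let $N=2^e$ be the largest power of $2$ dividing $a$. Write $[j]_i$ and $\{j\}_i$ for the quotient and remainder of $j$ on division by $2^i$. We work over $\Q_2(\sqrt2)$, with $\val(\sqrt2)=1$, and use the basis
\[
E_j=(\sqrt2)^{-[j]_0-[j]_1-\dots-[j]_e}\,P_j .
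\]
By Legendre's formula for the valuation of a factorial, the term $(k,r)$ of \eqref{eq:lin} contributes to $E_aE_h$ a multiple of $E_j$ whose coefficient has valuation
\begin{equation}\label{eq:val}
V(k,r)=3r+\sum_{i=1}^e(A_i+B_i+J_i)+2\sum_{i>e}A_i+2\sum_{i>e}\bigl([h]_i-[h']_i\bigr),
\end{equation}
where
\[
A_i=[a]_i-[a']_i-[k]_i-[r]_i,\qquad B_i=[h]_i-[h']_i-[k]_i-[r]_i,\qquad J_i=[j]_i-[a']_i-[h']_i .
\]
All summands in \eqref{eq:val} are non-negative. We have $A_i>0$ if and only if $\{k\}_i+\{r\}_i>\{a\}_i$, and $B_i>0$ if and only if $\{k\}_i+\{r\}_i>\{h\}_i$. If $r=0$, then $A_i,B_i,J_i\le1$, and $J_i=1$ if and only if $\{a'\}_i+\{h'\}_i\ge2^i$. The term $(0,0)$ is exactly $E_{a+h}$.

By a \emph{class} we mean a residue class of indices modulo $2N$. A class or an index is \emph{low} if its residue lies in $[0,N)$, and \emph{high} otherwise. Adding $a$ interchanges low and high classes. For a polynomial $F=\sum f_jE_j$, put $\val F=\min_j\val f_j$. If $F\ne0$, let $\ini F\in\bigoplus_j\mathbb F_2E_j$ be the reduction of $(\sqrt2)^{-\val F}F$.

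\begin{lem}\label{lem:first}
Let $F\neq0$. Then $\val(E_aF)=\val F$, and $\ini(E_aF)$ has an even number of terms in each low class. If $F$ has no term in the class of $h$, then $\ini(E_aF)$ has no term in the class of $a+h$.
\end{lem}

\begin{proof}
If $V(k,r)=0$, then $r=0$, $N$ divides $k$, and $k\le\{h\}_{e+1}$. So either $k=0$, or $k=N$ and $h$ is high. In both cases \eqref{eq:val} does vanish. Thus, modulo $\sqrt2$, multiplication by $E_a$ sends $E_h$ to $E_{a+h}$ if $h$ is low, and to $E_{a+h}+E_{a+h-2N}$ if $h$ is high. This map is injective, and the three claims follow.
\end{proof}

Now let $h=2Nh_1+h_0>0$ be low, with $0\le h_0<N$. If $h_0>0$, define $f$ by $2^f\le h_0<2^{f+1}$ and put $\theta=e-f\geq 1$. If $h_0=0$, put $\theta=\infty$. Set
\[
\tau=\val(2h_1)\in[2,\infty],\qquad \mu=\min(\theta,\tau+3)<\infty .
\]

\begin{lem}\label{lem:second}
Write $E_aE_h=E_{a+h}+\Delta'+\Delta''$, where $\Delta'$ is supported in the class of $a+h$ and $\Delta''$ outside it. Then $\val\Delta'\ge\tau$ and $\val\Delta''=\mu$. There is a low class in which $\ini\Delta''$ has exactly one term.
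\end{lem}

\begin{proof}
Consider first the terms with $0<k+r\le h_0$. They belong to $\Delta''$, since $0<2k+r<2N$. They have $A_i>0$ for $f<i\le e$, so $V\ge\theta$. Equality forces $r=0$ and $2^f\mid k$, so $k=2^f$. For this term all other summands of \eqref{eq:val} vanish, so $V(2^f,0)=\theta$. Its index lies in the low class of $N+h_0-2^{f+1}$.

Next let $k+r>h_0$. Then $[h']_{e+1}<h_1$. Hence the last summand of \eqref{eq:val} is at least $\tau$, with equality if and only if $k+r\le2N+h_0$. This proves that $\val\Delta'\ge\tau$. We look for the terms of $\Delta''$ in this range with $V\le\mu$.

If $r>0$, then $V\le\tau+3$ forces $r=1$, $A_1=0$ and $k+1\le2N+h_0$. From $A_1=0$ we see that $a$ is odd and $k$ is even. So $N=1$, $h_0=0$ and $(k,r)=(0,1)$.

If $r=0$, then $k_0=\{k\}_e$ is non-zero, because the term belongs to $\Delta''$. So $e\ge1$ and $A_e=1$. Hence $\theta\ge V\ge\tau+1\ge3$, which gives $h_0<N/4$. If $k_0\le h_0$, then $A_i=1$ for $f<i\le e$, and $V\ge\tau+\theta>\mu$. Therefore $k_0>h_0$ and $B_e=1$. Each of the following cases gives $V\ge\tau+4$ and is excluded:
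\begin{itemize}
\item $k_0<N/2$, where $J_e=A_{e-1}=1$;
\item $k_0=3N/4$, where $A_{e-1}=B_{e-1}=1$;
\item $k_0>N/2$ and $k_0\ne3N/4$, where $A_{e-1}=A_{e-2}=1$.
\end{itemize}
So $k_0=N/2$, and $J_e=1$. Now $V\le\tau+3$ forces $k\le2N+h_0$ and $A_{e+1}=0$. This leaves only $k=N/2$.

Thus there is a single candidate in this range: $(0,1)$ if $e=0$, and $(N/2,0)$ if $e\ge1$. Note that $e=0$ occurs only in the Laguerre case. The estimates above show that the candidate can have $V\le\mu$ only if $\mu=\tau+3$. Conversely, if $\mu=\tau+3$, then $h_1>0$ and $h_0<N/4$, so the candidate occurs in this range, and \eqref{eq:val} gives $V=\tau+3$. Its index $a+h-N$ lies in the low class of $h_0$.

We conclude that all terms of $\Delta''$ have $V\ge\mu$, with equality for one or two of them. If there are two, then $\theta=\tau+3\ge5$, so $2^{f+1}<N$ and they lie in different low classes.
\end{proof}

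\begin{proof}[Proof of Proposition \ref{prop:nodiv}]
Suppose that $E_a$ divides $E_b$. By Lemma \ref{lem:first}, $b$ is high, so $h=b-a$ is low. In the notation of Lemma \ref{lem:second} we have $\Delta'+\Delta''=E_aF$ for some $F$, and $\val F\ge\min(\tau,\mu)$. Write $F=F'+F''$, where $F'$ is supported in the class of $h$ and $F''$ outside it. Let $\Xi$ be the part of $E_aF'$ outside the class of $b$. Lemma \ref{lem:second}, applied to each positive index in the class of $h$, gives
\[
\val\Xi\ \ge\ \min(\tau,\mu)+\min(\theta,5)\ >\ \mu .
\]
The part of $E_aF''$ outside the class of $b$ is $\Delta''-\Xi$. In particular $F''\ne0$. By Lemma \ref{lem:first}, $\ini(E_aF'')$ has no term in the class of $b$, so it equals $\ini(\Delta''-\Xi)=\ini\Delta''$. This has exactly one term in some low class, contradicting Lemma \ref{lem:first}.
\end{proof}

\subsection{The equation $\la^\sharp=\la$}
For $m,k\ge0$, write $\delta(m,k)=(m+2k,m-1,\dots,1)$, with $\delta(0,k)=(2k)$.

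\begin{thm}\label{thm:sharp}
One has $\la^\sharp=\la$ if and only if $\la=\delta(m,k)$ for some $m,k\ge0$.
\end{thm}

\begin{proof}
Write $\doteq$ for equality up to a non-zero scalar. For polynomials $F_1,\dots,F_\ell$,
\begin{equation}\label{eq:oddwr}
\Wr\bigl(zF_1(z^2),\dots,zF_\ell(z^2)\bigr)\doteq z^{\ell(\ell+1)/2}\,\Wr(F_1,\dots,F_\ell)(z^2).
\end{equation}
For $m\geq 1$ the Hermite polynomials defining $W_{\delta(m,k)}$ have degrees $1,3,\dots,2m-3$ and $2m-1+2k$. So \eqref{eq:HL} and \eqref{eq:oddwr} give
\begin{equation}\label{eq:Wdelta}
W_{\delta(m,k)}=z^{m(m+1)/2}L_k^{2m+1}(z^2).
\end{equation}
This also holds for $m=0$. There are $2k$ non-zero roots, all simple, and hence $\delta(m,k)^\sharp=\delta(m,k)$.

We prove the converse by induction on the number $\ell$ of parts. Every partition with one part has the required form. Let $\ell\ge2$ and $\la^\sharp=\la$, and put $\rho=(\la_2,\dots,\la_\ell)$. Crum's theorem on iterated Darboux transformations \cite{Cr}, applied to the harmonic oscillator, says that $W_\la/W_\rho$ is an eigenfunction of $\partial_z^2-z\partial_z+2(\log W_\rho)''$. If the eigenvalue is $\varepsilon$, then the reciprocal $\psi=W_\rho/W_\la$ satisfies
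\[
\psi''+z\psi'+\bigl(2(\log W_\la)''-\varepsilon\bigr)\psi=0 .
\]
As in Lemma \ref{lem:poles}, a pole of $\psi$ at a root $\zeta$ of $W_\la$ must have order $m_\zeta$. So $g\psi$ is a polynomial, where $g=\prod_\zeta(z-\zeta)^{m_\zeta}$. Its degree is $\la_1^\sharp-\la_1=0$. Therefore
\[
W_\la=gW_\rho,\qquad W_\rho=\prod_\zeta(z-\zeta)^{m_\zeta(m_\zeta-1)/2}.
\]
It follows that $\rho^\sharp_j=\la^\sharp_{j+1}=\rho_j$ for all $j$. By induction $\rho=\delta(m,k)$ for some $m,k$.

Suppose that $m=0$. Then $k\ge1$, and $H_{2k}$ divides $\Wr(H_{2k},H_{\la_1+1})$. Since $H_{2k}$ has simple roots, it divides $H_{\la_1+1}$. This contradicts Proposition \ref{prop:nodiv}.

So $m\ge1$. By \eqref{eq:Wdelta}, $g$ vanishes to order $m+1$ at $0$. As $g=W_\la/W_\rho$ is even or odd, $\la_1=\deg g=m+1+2k'$ for an integer $k'$, and $\la_1\ge\la_2$ gives $k'\ge k$. If $k=0$, then $\la=\delta(m+1,k')$ and we are done. If $k\ge1$, we use \eqref{eq:HL} and \eqref{eq:oddwr} to write
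\[
W_\la\doteq z^{(m+1)(m+2)/2}\,\Wr\bigl(L_k^{2m+1},L_{k'+1}^{2m+1}\bigr)(z^2).
\]
The roots of $L_k^{2m+1}$ are simple and non-zero, and $W_\rho$ divides $W_\la$. Hence $L_k^{2m+1}$ divides $L^{2m+1}_{k'+1}$. This again contradicts Proposition \ref{prop:nodiv}.
\end{proof}

\section{The Hilbert scheme}

\subsection{}
Take $D=D_\la$ in section 2. The equality $\alpha=0$ says that the ideal $y_\la$ is stable under $y\partial_x$, which means that $\la$ is steep. So $\la$ is steep if and only if $C_1(k)=N_k$ for all $k$. Likewise $\la^t$ is steep if and only if $C_1(k)=-N_k$ for all $k$. In these cases $\mc O_\la$ is a point or $\Ps^1$.

\begin{thm}\label{thm:closure}
Assume that neither $\la$ nor $\la^t$ is steep.
\begin{enumerate}
\item If $\la=\la^t$, then $\Ob_\la\simeq\Ps^2$.
\item If the ratios $C_1(k)/N_k$, taken over the $k$ with $N_k\ne0$, are not all equal, then $\Ob_\la\simeq\Ps^1\times\Ps^1$.
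\item Suppose that $\la\ne\la^t$ and that these ratios all equal $\kappa$. If $\kappa\ne0$, put $g=1$. If $\kappa=0$, let $2g+1$ be the least odd $l$ such that $C_l(k)\ne0$ for some $k$. Then the normalization $\Ps^1\times\Ps^1\to\Ob_\la$ is bijective, and $\Ob_\la$ is covered by the translates of an open subset
\[
\operatorname{Spec}R(g,\kappa)\simeq\A^1\times\{z_1^2=z_2^{2g+1}\}.
\]
\end{enumerate}
Two surfaces in (3) are isomorphic as $SL_2$-varieties if and only if they have the same $g$ and the same $|\kappa|$.
\end{thm}

\begin{proof}
The scheme of graded ideals with Hilbert function $(d_k)$, see \cite{Ia}, is a closed subscheme of $\Hilb^n\C^2$. It is also the closed subscheme of $\prod_k\Gr(r_k,\C[x,y]_k)$ defined by the conditions $xI_k+yI_k\subset I_{k+1}$. So $\Ob_\la$ is the variety $\Ob$ of section 2, and $\alpha,\beta>0$. The translates of $\Ob\cap\Omega$ cover $\Ob$. Hence (2) and (3) follow from Lemma \ref{lem:chart} and Theorem \ref{thm:ring}. If $\la=\la^t$, then $\nu$ factors through $(\Ps^1\times\Ps^1)/\mathfrak S_2=\Ps^2$, and the induced map is an isomorphism by Theorem \ref{thm:ring} (4).

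An equivariant isomorphism between two surfaces in (3) lifts to an equivariant automorphism of $\Ps^1\times\Ps^1$. The open orbit is $SL_2/T$, so this automorphism is the identity or the interchange of the factors. The latter sends $R(g,\kappa)$ to $R(g,-\kappa)$, and the subring $R(g,\kappa)\subset\C[a,b]$ determines $g$ and $\kappa$. Conversely, if one of these automorphisms matches the two rings, it induces an equivariant birational map which is an isomorphism between the charts. It is then an isomorphism between all their translates.
\end{proof}

Together with the steep cases, which correspond to $\kappa=\pm1$, this answers \cite[Question 4.3]{BG}.

\begin{cor}
For any partition $\la$, the following are equivalent.
\begin{enumerate}
\item $\Ob_\la$ is not normal.
\item $\Ob_\la$ is singular.
\item $\la\neq\la^t$, and there is $-1<\kappa<1$ such that $C_1(k)=\kappa N_k$ for all $k$.
\end{enumerate}
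\end{cor}

\begin{example}
For $\la=(3,3)$ the ratios $C_1(k)/N_k$ are $1$ and $1/3$, so $\Ob_\la\simeq\Ps^1\times\Ps^1$. For $\la=(3,3,1)$ only $N_3$ is non-zero, and $\kappa=1/3$. Here $\Ob_\la$ is the tangent surface of the twisted cubic in $\Gr(3,\C[x,y]_3)\simeq\Ps^3$.
\end{example}

\begin{prop}\label{prop:occur}
As $\la$ runs over all partitions, the pairs $(g,\kappa)$ occurring in Theorem \ref{thm:closure} (3) are exactly the pairs $(1,\kappa)$ with $\kappa\in\Q$, $0<|\kappa|<1$, and the pairs $(g,0)$ with $g\ge1$.
\end{prop}

\begin{proof}
No other pairs are possible. The union of the staircase $\{i+j<k\}$ with any subset of the antidiagonal $i+j=k$ is the diagram of a partition. Adding one box $(i,j)$, with $i,j>0$ and $i\ne j$, gives $\kappa=(i-j)/(i+j)$. This yields all pairs of the first kind.

For the second kind we use Prouhet's construction. Take $k=2^{2g+2}-1$. Let $\varepsilon_s$ be $1$ or $-1$ according as the binary digit sum of $s$ is even or odd. Add the boxes with $i-j=\varepsilon_s(2s+1)$, for $0\le s<2^{2g+1}$. For odd $l$, the number $C_l(k)$ is the $l$th derivative at $0$ of
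\[
\sum_s\varepsilon_se^{(2s+1)z}=e^z\prod_{i=1}^{2g+1}(1-e^{2^iz}),
\]
which vanishes to order exactly $2g+1$. The other antidiagonals are symmetric.
\end{proof}

\subsection{Limits of Calogero-Moser orbits}
We use the usual description of the family $p:\X\to\A^1$ as a quiver variety, see \cite{Na,Wi}. Its points are the $GL_n$-orbits of solutions $(X,Y,v,w,\bc)$ of \eqref{eq:CM} such that $v$ generates $\C^n$ under $X$ and $Y$, and $p$ is the function $\bc$. The variety $\X$ is smooth. It is projective over the affine quotient by $GL_n$ of the variety of all solutions. For $\bc\ne0$ the fiber is $\cX_\bc$. For $\bc=0$ one has $w=0$, and the ideal $\{f\mid f(X,Y)v=0\}$ identifies the fiber with $\Hilb^n\C^2$. The group $GL_2$ acts linearly on $(X,Y)$, and multiplies $w$ and $\bc$ by the determinant. Write
\[
u(s):(X,Y)\mapsto(X+sY,Y),\qquad d(q,t):(X,Y)\mapsto(qX,tY),
\]
so that $d(q,t)u(s)=u(sq/t)d(q,t)$. For every $\xi\in\X$ the limit $\lim_{t\to0}d(1,t)\xi$ exists, because it exists in the affine quotient.

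Put $x_\la(\bc)=d(1,\bc)x_\la$. The limit $x_\la(0)$ is fixed by all $d(q,t)$, so it is a monomial ideal. The $T$-character of the fiber of the tautological bundle is constant along the line $\A_\la=\{x_\la(\bc)\mid\bc\in\C\}$. The multiset of the numbers $i-j$ determines a partition, so Theorem \ref{thm:wilson} (1) gives $x_\la(0)=y_\la$. The $T$-fixed points of the Hilbert scheme are the monomial ideals. Hence, as in \cite[Section 4]{BG}, $\X^T$ is the disjoint union of the lines $\A_\la$.

Now define
\[
z_\la=\lim_{\bc\to0}u(-1/\bc)\,x_\la(\bc)=\lim_{\bc\to0}d(1,\bc)u(-1)x_\la\ \in\ \Hilb^n\C^2 .
\]

\begin{prop}\label{prop:limit}
For every partition $\la$, the point $z_\la$ is the ideal $\bigcap_\zeta(x-\zeta,y)^{m_\zeta}$, where $\zeta$ runs over the roots of $W_\la$. Moreover, $\lim_{q\to0}d(q,q^{-1})z_\la=y_{\la^\sharp}$.
\end{prop}

\begin{proof}
The ideal $z_\la$ is fixed by all $d(1,t)$. So it has the form $\bigoplus_{j\ge1}g_j(x)y^{j-1}\C[x]$, where the $g_j$ are monic and $g_{j+1}$ divides $g_j$. Fix $s$ and put $q=\sqrt{1-s\bc}$, with $q\to 1$ as $\bc\to0$. Then
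\[
u(s)\,u(-1/\bc)x_\la(\bc)=d(q,q^{-1})\,u(-1/\bc)x_\la(\bc).
\]
In the limit we get $u(s)z_\la=z_\la$. Thus the ideal is stable under $y\partial_x$, and $g_{j+1}$ divides $g_j'$. For each $\zeta\in\C$, the non-zero numbers $\ord_\zeta g_j$ are therefore strictly decreasing.

The point $d(1,\bc)u(-1)x_\la$ is represented by $(X-Y,\bc Y,v,\bc w,\bc)$. The characteristic polynomial of the first matrix is constant, so $\prod_jg_j=W_\la$. The relation of Lemma \ref{lem:poles} is a closed condition, so it passes to the limit and gives $\ord_\zeta g_1\le m_\zeta$. Distinct positive integers which are at most $m_\zeta$ and have sum $m_\zeta(m_\zeta+1)/2$ must be $m_\zeta,\dots,2,1$. This proves the first claim, and shows that $\deg g_j=\la_j^\sharp$. The element $d(q,q^{-1})$ multiplies the roots of each $g_j$ by $q$, which gives the second claim.
\end{proof}

\subsection{Grothendieck's resolution}
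The variety $\tslt=SL_2\times_B\bb$ consists of the pairs formed by a matrix $A\in\slt$ and an $A$-stable line in $\C^2$. Let $\varpi:\tslt\to\A^1$ be the eigenvalue of $A$ on the line. The zero section $\Ps^1\subset\tslt$ contains the $B$-fixed point $[1:0]$. We write $(\bc,s)$ for the matrix $\left(\begin{smallmatrix}\bc&2s\\0&-\bc\end{smallmatrix}\right)\in\bb$.

Equivariant maps $\tslt\to\X$ correspond to $B$-equivariant maps $\bb\to\X$. For $\bc\ne0$, the point $(\bc,0)$ has stabilizer $T$ in $B$, and $(\bc,s)=u(-s/\bc)\cdot(\bc,0)$. So there is a unique $B$-equivariant map on $\{\bc\ne0\}$ which sends each $(\bc,0)$ to $x_\la(\bc)$, namely
\[
f_\la(\bc,s)=u(-s/\bc)\,x_\la(\bc).
\]

\begin{lem}\label{lem:extend}
The map $f_\la$ extends to a morphism on $\bb\smallsetminus\{0\}$. It extends to $\bb$ if and only if $\la^\sharp=\la$.
\end{lem}

\begin{proof}
For $\bc\neq0$ we have $f_\la(\bc,q^2s)=d(q,q^{-1})f_\la(\bc,s)$. The map $\bc\mapsto f_\la(\bc,1)$ extends to $\A^1$, with value $z_\la$ at $0$. So $(\bc,q)\mapsto d(q,q^{-1})f_\la(\bc,1)$ is a morphism on $\A^1\times\C^\times$. It is even in $q$, and it extends $f_\la$ to $\{s\ne0\}$. By Proposition \ref{prop:limit},
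\[
\lim_{\bc\to0}f_\la(\bc,0)=y_\la,\qquad \lim_{s\to0}f_\la(0,s)=y_{\la^\sharp}.
\]
Thus the condition $\la^\sharp=\la$ is necessary.

Suppose that it holds. Then $y_\la$ lies in the closure of the orbit of every point $f_\la(\bc,s)$ under the diagonal torus of $GL_2$. For $\bc=0$ this is the second limit above. For $\bc\ne0$ the orbit closure contains $x_\la(\bc)$, and hence $y_\la$. By Sumihiro's theorem \cite{Su}, $y_\la$ has an affine open neighborhood in $\X$ which is stable under this torus. The neighborhood contains $f_\la(\bb\smallsetminus\{0\})$. Regular functions on $\bb\smallsetminus\{0\}$ extend to $\bb$, so $f_\la$ extends.
\end{proof}

Let $F_\la:\tslt\smallsetminus\Ps^1\to\X$ be the $SL_2$-equivariant morphism induced by $f_\la$. It satisfies $p\circ F_\la=\varpi$.

\begin{thm}\label{thm:groth}
\leavevmode
\begin{enumerate}
\item If $\la$ is steep and not a staircase, then $F_\la$ is a locally closed embedding.
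\item If $\la=(m+2k,m-1,\dots,1)$ with $m\ge0$ and $k\ge1$, then $F_\la$ extends to a closed equivariant embedding $\tslt\hookrightarrow\X$ over $\A^1$, which sends $[1:0]$ to $y_\la$.
\item Every injective $SL_2$-equivariant morphism $\tslt\to\X$ is one of the embeddings in (2), followed by the action of a scalar matrix in $GL_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\la$ be steep and not a staircase. Consider the $SL_2$-equivariant moment map
\[
\Phi:\X\to\slt,\qquad \Phi=\begin{pmatrix}-\Tr XY&\Tr X^2\\-\Tr Y^2&\Tr XY\end{pmatrix}.
\]
At $x_\la$ we have $\Tr XY=\Tr([M,X]Y)=\Tr(M[X,Y])=-\Tr M$. Hence $\Phi(x_\la(\bc))=C\diag(\bc,-\bc)$, where
\[
C=\Tr M=\sum_kC_1(k)=\sum_kN_k>0 .
\]
By equivariance and density, the composite of $F_\la$ with $(\Phi/C,\,p)$ is the restriction of the proper map $\pi=(A,\varpi):\tslt\to\slt\times\A^1$. The scheme-theoretic fiber of $\pi$ over $(A,\bc)$ is $\Ps(\ker(A-\bc))$. It is the zero section over $(0,0)$, and is empty or a reduced point elsewhere. So $F_\la$ is a proper map to the open set $\{\Phi\ne0\}$, and its non-empty fibers are reduced points. Such a map is a closed embedding into that open set. This proves (1).

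In case (2), the map $F_\la$ extends to $\tslt$ by Lemma \ref{lem:extend} and Theorem \ref{thm:sharp}. The extension is proper, since $\pi$ factors through it. On the zero section it is the orbit map $SL_2/B\to\mc O_\la$, which is an isomorphism. So again all non-empty fibers are reduced points, and (2) follows.

Finally, let $F:\tslt\to\X$ be injective and equivariant. The line $\{(\bc,0)\}\subset\bb$ is fixed by $T$, so $F$ maps it injectively to some $\A_\la$. Thus $F(\bc,0)=x_\la(\varepsilon\bc+\bc_0)$ with $\varepsilon\ne0$. The zero section maps injectively to $p^{-1}(\bc_0)$. Calogero-Moser spaces are affine, so $\bc_0=0$. Also $\la$ is not a staircase, since $y_\la$ is not fixed by $SL_2$. After applying a scalar matrix we may assume that $\varepsilon=1$. Then $F|_\bb$ extends $f_\la$. By Lemma \ref{lem:extend} and Theorem \ref{thm:sharp}, $\la$ is one of the partitions in (2).
\end{proof}

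\begin{rem}
In \cite{BG} the map $\varpi$ is written as a composite through $\slt/\!/SL_2$. Part (3) assumes no compatibility with $p$, so the failure of \cite[Conjecture 4.7]{BG} outside the list in (2) does not depend on how $\varpi$ is read. It also shows that, up to a scalar, the eigenvalue map is the only choice for which the diagram of the conjecture can commute.
\end{rem}

\begin{example}
For $\la=(3,1)$ we have $W_\la=z^4-2z^2-1$, which has simple roots. So $z_\la$ consists of four distinct collinear points, and $\la^\sharp=(4)$. The map $f_\la$ tends to $y_{(3,1)}$ along one coordinate axis of $\bb$, and to $y_{(4)}$ along the other. This is the smallest counterexample to the conjecture.
\end{example}

\end{document}
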